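\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Injectives in Arbitrary Varieties of Residuated Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newenvironment{proof}{\noindent{\em Proof:\/}\hspace*{4mm}}{\hfill$\Box$\medskip}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{R_{[0,1]}}
\newcommand{\Lu}{\mbox{\rm\L}}
\newcommand{\two}{\mathbf{2}}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a congruence modular variety of countable type, the injectives are shown to be exactly the retracts of products of finitely subdirectly irreducible injectives of cardinality at most $2^{\aleph_0}$. This applies to every variety of residuated lattices. Neither hypothesis can be omitted, and subdirectly irreducible injectives do not suffice, even for MTL-algebras. The varieties of MTL-algebras with nontrivial injectives are characterized, and the injectives are listed in all varieties of bounded hoops and of BL-algebras.
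\end{abstract}

\section*{Introduction}

Most of the familiar varieties of residuated algebras have few injectives. Freytes \cite{F} determined them in sixteen varieties, among them those of residuated lattices, MTL-algebras, BL-algebras and bounded hoops. In each case they are either trivial or the retracts of the powers of one simple algebra. His tools are a relation between injectives and maximum simple algebras, and test algebras whose presence makes all injectives semisimple. These tools do not describe the injectives of a variety in which some injective is not semisimple.

General descriptions are known under additional hypotheses. When a variety has enough injectives, they are the retracts of products of subdirectly irreducible injectives (see \cite{Ban,Tay}). Under finiteness assumptions, Davey and Werner \cite{DW} represent injectives as products of Boolean powers of subdirectly irreducible ones, and \cite{JJOR} gives a similar description of absolute retracts in finitely generated congruence distributive varieties. In a congruence modular variety, a directly indecomposable absolute retract is finitely subdirectly irreducible (Davey and Kov\'acs \cite{DK}), and an absolute retract whose congruence lattice has finite height is a finite product of subdirectly irreducible algebras (Ouwehand \cite{Ou}).

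Our main result, Theorem \ref{MAIN}, does not require enough injectives, finite generation, residual smallness or congruence extension:

\begin{quote}
{\em In a congruence modular variety of countable type, an algebra is injective iff it is a retract of a product of finitely subdirectly irreducible injectives of cardinality at most $2^{\aleph_0}$.}
\end{quote}

\noindent The theorem is sharp in four respects. The cardinal bound is attained. Modularity cannot be dropped, and neither can countability. Finally, the word ``finitely'' cannot be deleted, even for a variety of MTL-algebras satisfying $x^4=x^5$. For general residuated lattices we characterize the factors but do not list them; for bounded hoops and BL-algebras we list them.

After the preliminaries of \S1, we axiomatize in \S2 the subalgebras of injectives in an arbitrary variety. This is used in \S3 to prove the main theorem, whose hypotheses are examined in \S4. Residuated lattices are treated in \S5, MTL-algebras in \S6 and \S7, and bounded hoops and BL-algebras in \S8. Table 1 collects the descriptions.

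\section{Basic notions}

Algebras are nonempty, and all extensions are taken in the variety $\V$ under discussion. An algebra $A$ is {\bf injective} iff, whenever $B\leq C$, every homomorphism $B\to A$ extends to $C$. It is an {\bf absolute retract} iff it is a retract of all its extensions. Injectives are absolute retracts, and they are closed under products and retracts. We write $\Delta$ and $\nabla$ for the extreme congruences, $Cg(a,b)$ for a principal congruence, and CEP for the congruence extension property.

A nontrivial algebra is {\bf finitely subdirectly irreducible} (FSI) iff $\alpha\cap\beta=\Delta$ implies $\alpha=\Delta$ or $\beta=\Delta$. An extension $B\leq C$ is {\bf essential} iff $\Delta$ is the only congruence of $C$ that restricts to $\Delta$ on $B$. An {\bf injective hull} is an injective essential extension. The next two lemmas are standard (see \cite{Ban}).

\begin{lem}\label{ESS}
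\begin{enumerate}
\item If $B\leq C$, then some quotient of $C$ is an essential extension of $B$.
\item An essential extension of an FSI algebra is FSI.
\item If the essential extensions of $B$ have bounded cardinality, then one of them is an absolute retract.
\item If $B\leq A$ and $A$ is injective, then every essential extension of $B$ embeds in $A$ over $B$. Moreover $B$ has an injective hull, which is unique up to isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
1) Factor by a maximal congruence that is trivial on $B$. 2) Restrict the two congruences. 3) Essential extensions are closed under composition and unions of chains. So one of them has no proper essential extension, and by 1) it is an absolute retract. 4) An extension of the inclusion $B\to A$ to an essential extension is one-to-one. Hence 3) applies, and the absolute retract it provides is a retract of $A$. Of two hulls, one embeds in the other over $B$, and the resulting retraction is one-to-one.
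\end{proof}

\begin{lem}\label{BAER}
Suppose that $\V$ has CEP. Then $S$ is injective iff, for each $B\leq S$, the inclusion $B\to S$ extends to every essential extension of $B$.
\end{lem}

\begin{proof}
Let $B\leq C$ and $f:B\to S$. By CEP some quotient of $C$ is an extension of $f(B)$, and by Lemma \ref{ESS}.1 we may take it to be essential. This proves sufficiency. Necessity is clear.
\end{proof}

\section{Subalgebras of injectives}

In this section $\V$ is any variety, and $\lambda$ is $\aleph_0$ plus the number of its operation symbols. For sets of equations, $\models$ denotes consequence in $\V$. If $\Phi$ is a set of equations and $\bar x$ is a nonempty finite tuple of variables, $\Phi^{\bar x}$ denotes the set of all consequences of $\Phi$ in the variables $\bar x$.

\begin{lem}\label{SOLVE}
In an injective $A$, every solution of $\Phi^{\bar x}$ extends to a solution of $\Phi$.
\end{lem}

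\begin{proof}
Let $C\in\V$ be presented by $\Phi$, and let $B$ be the subalgebra generated by $\bar x$. A solution of $\Phi^{\bar x}$ defines a homomorphism $B\to A$. Extend it to $C$.
\end{proof}

\begin{definition}
{\rm The {\it rules} of $\V$ are the following implications in two variables $u,v$. Distinct letters denote disjoint tuples of variables.
\begin{enumerate}
\item[(T)] If $\Phi(\bar x,\bar y)$ and $\Psi(\bar x,u,v,\bar w)$ are finite sets of equations with $\Phi\cup\Psi\models u=v$, we have the rule
$$(\Phi^{\bar x}\cup\Psi)^{u,v}\ \Rightarrow\ u=v.$$
\item[(B)] Let $\Pi(x,y,u,v,\bar w)$ be a finite set of equations with $\Pi\cup\{x=y\}\models u=v$. For an ordinal $\mu$ put $\Pi_\mu=\bigcup_{i<j<\mu}\Pi(x_i,x_j,u,v,\bar w_{ij})$. We have the rule
$$(\Pi_\omega)^{u,v}\ \Rightarrow\ u=v.$$
\end{enumerate}}
\end{definition}

A rule may have infinitely many premises, but there are at most $\lambda$ rules. They are local forms of the two conditions for a variety to have enough injectives, transferability and residual smallness \cite{Ban,Tay}. The use of the Erd\H os--Rado theorem below follows Taylor \cite{Tay}.

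\begin{theo}\label{AX}
For $D\in\V$ the following conditions are equivalent:
\begin{enumerate}
\item $D$ embeds in an injective.
\item $D$ satisfies the rules of $\V$.
\item $D$ has an injective hull of cardinality at most $2^{|D|+\lambda}$.
\end{enumerate}
\end{theo}

\begin{proof}
$1\Rightarrow2$. Rules pass to subalgebras, so assume that $D$ is injective. Let $(a,b)$ satisfy the premises of a rule (T). By Lemma \ref{SOLVE} it extends to a solution of $\Phi^{\bar x}\cup\Psi$. By the same lemma the values of $\bar x$ extend to a solution of $\Phi$. Thus $\Phi\cup\Psi$ has a solution with $(u,v)=(a,b)$, and $a=b$.

Let $(a,b)$ satisfy the premises of a rule (B), and take an infinite cardinal $\mu>|D|$. By compactness $(\Pi_\mu)^{u,v}=(\Pi_\omega)^{u,v}$, so $(a,b)$ extends to a solution of $\Pi_\mu$. Two of the $x_i$ receive the same value, whence $a=b$.

$2\Rightarrow3$. Put $\nu=|D|+\lambda$. Suppose that $C$ is an essential extension of $D$ with $|C|>2^\nu$, and well-order $C$. For $c<d$ in $C$ there are $a\neq b$ in $D$ with $(a,b)\in Cg(c,d)$. Regard the operation tables of $C$ as equations, with one variable for each element. Finitely many of them, together with $c=d$, imply $a=b$. Hence there is a set $\Pi$ as in (B) which has a solution in $C$ with $(x,y,u,v)=(c,d,a,b)$. Colour $\{c,d\}$ with $(\Pi,a,b)$.

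There are at most $\nu$ colours, so the Erd\H os--Rado relation $(2^\nu)^+\to(\nu^+)^2_\nu$ gives an infinite homogeneous set. If its colour is $(\Pi,a,b)$, then $\Pi_\omega$ has a solution in $C$ with $(u,v)=(a,b)$. So $(a,b)$ satisfies the premises of (B), contradicting $a\neq b$. By Lemma \ref{ESS}.3, $D$ has an essential extension $E$ which is an absolute retract, and $|E|\leq2^\nu$.

To see that $E$ is injective, let $B\leq C$ and $f:B\to E$. Let $P\in\V$ be presented by the tables of $C$ and of $E$, in disjoint sets of variables, together with the relations $c=f(c)$ for $c\in B$. It suffices to show that $E\to P$ is one-to-one, for then $C\to P$ followed by a retraction $P\to E$ extends $f$.

Otherwise $E\to P$ identifies some $a\neq b$ in $D$, and finitely many of the relations imply $a=b$. Let $\bar c$ be a nonempty tuple from $B$ that includes every $c$ for which the relation $c=f(c)$ is used. Let $\Phi(\bar x,\bar y)$ consist of the relations used from $C$, with $\bar x$ standing for $\bar c$. Let $\Psi(\bar x,u,v,\bar w)$ consist of those used from $E$, written in variables $w_e$, together with
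$$x_i=w_{f(c_i)},\qquad u=w_a,\qquad v=w_b.$$
Then $\Phi\cup\Psi\models u=v$. The tuple $\bar c$ satisfies $\Phi^{\bar x}$ in $C$, hence in $B$, so $f(\bar c)$ satisfies $\Phi^{\bar x}$ in $E$. Therefore $\Phi^{\bar x}\cup\Psi$ has a solution in $E$ with $(u,v)=(a,b)$. The rule (T) gives $a=b$, a contradiction.

$3\Rightarrow1$ is trivial.
\end{proof}

\section{Injectives and finitely subdirectly irreducible algebras}

In this section $\V$ is congruence modular. The first lemma is a consequence of the results of \cite{DK,Ou}. We give a proof that uses only the modular law.

\begin{lem}\label{SPLIT}
Let $A$ be an absolute retract. Suppose that $\theta\cap\psi=\Delta$, and that each of $\theta,\psi$ is maximal among the congruences meeting the other in $\Delta$. Then the natural map $A\to A/\theta\times A/\psi$ is an isomorphism.
\end{lem}

\begin{proof}
Regard $A$ as a subalgebra of $P=A/\theta\times A/\psi$. The projection kernels $\eta_1,\eta_2$ restrict to $\theta,\psi$. Since $A$ is a subdirect product, a congruence above $\eta_i$ is determined by its restriction to $A$. Let $r:P\to A$ be a retraction, $\kappa$ its kernel, $\psi'=r^{-1}(\psi)$ and $\delta=\eta_1\cap\psi'$. Both $\kappa$ and $\delta$ restrict to $\Delta$.

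By modularity $\eta_1\cap(\delta\lor\eta_2)=\delta$. So the restriction of $\delta\lor\eta_2$ contains $\psi$ and meets $\theta$ in $\Delta$, and it must equal $\psi$. Hence $\delta\subseteq\eta_2$, and $\delta=\Delta$. By modularity again, $(\eta_1\lor\kappa)\cap\psi'=\kappa\lor\delta=\kappa$. So $\eta_1\lor\kappa$ restricts to $\theta$, and $\kappa\subseteq\eta_1$. By symmetry $\kappa\subseteq\eta_2$. Thus $r$ is one-to-one and $A=P$.
\end{proof}

In particular, a nontrivial injective is FSI iff it is directly indecomposable \cite{DK}.

\begin{lem}\label{FACTOR}
If $A_1\times A_2$ is injective, then so is $A_1$.
\end{lem}

\begin{proof}
Given $B\leq C$ and $f:B\to A_1$, extend $f\times1_{A_2}$ to $g:C\times A_2\to A_1\times A_2$. Let $\eta_1,\eta_2$ be the projection kernels of $C\times A_2$, and put $\delta=\eta_1\cap Ker(\pi_1g)$. For $b\in B$, the set $\{b\}\times A_2$ is a $\delta$-class, so $\delta\lor\eta_2=\nabla$. By modularity $\eta_1=\eta_1\cap(\delta\lor\eta_2)=\delta$. Hence $\pi_1g$ factors through a homomorphism $C\to A_1$, which extends $f$.
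\end{proof}

\begin{definition}
{\rm Let $A$ be injective. A {\it condition} is a triple $(\theta,c,d)$ such that $\theta\in Con(A)$, $A/\theta$ is injective and $(c,d)\in A^2\setminus\theta$. It {\it forces} a pair $(s,t)$ iff $(c,d)\in\theta\lor Cg(s,t)$. A condition $(\theta',c',d')$ {\it refines} it iff $\theta\subseteq\theta'$ and $(\theta',c',d')$ forces $(c,d)$.}
\end{definition}

A pair forced by $(\theta,c,d)$ does not belong to $\theta$, and it is forced by every refinement.

\begin{lem}\label{STEP}
For every $\Sigma\subseteq A^2$, each condition has a refinement $(\theta',c',d')$ that either satisfies $\Sigma\subseteq\theta'$ or forces a member of $\Sigma$.
\end{lem}

\begin{proof}
Given $(\theta,c,d)$, put $\gamma=\theta\lor Cg(c,d)$. Choose $\theta'$ maximal with $\theta'\cap\gamma=\theta$, and then $\psi\supseteq\gamma$ maximal with $\theta'\cap\psi=\theta$. Lemma \ref{SPLIT}, applied to $A/\theta$, gives $A/\theta\cong A/\theta'\times A/\psi$. So $A/\theta'$ is injective by Lemma \ref{FACTOR}.

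If $\Sigma\subseteq\theta'$, take $(\theta',c,d)$. Otherwise let $(s,t)\in\Sigma\setminus\theta'$. By maximality, $(\theta'\lor Cg(s,t))\cap\gamma$ contains a pair $(c',d')$ outside $\theta$, hence outside $\theta'$. The condition $(\theta',c',d')$ forces both $(c,d)$ and $(s,t)$.
\end{proof}

Zorn's lemma cannot be used directly to find an FSI quotient that satisfies the rules, since rules need not survive unions of chains of congruences. We use instead a countable construction in the style of Rasiowa and Sikorski. Compare the Lindenbaum lemma for infinitary logics in \cite{BCL}.

\begin{theo}\label{MAIN}
Let $\V$ be a congruence modular variety of countable type. An algebra is injective in $\V$ iff it is a retract of a product of FSI injectives. The factors can be chosen to be injective hulls of countable algebras, and so of cardinality at most $2^{\aleph_0}$.
\end{theo}

\begin{proof}
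Let $A$ be injective and $a\neq b$ in $A$. It suffices to find a homomorphism separating $a$ and $b$ from $A$ into an algebra of the stated kind. Then $A$ embeds in a product of such algebras, and is a retract of it.

The {\it tasks} of a subalgebra $D\leq A$ are the sets $\{(s,t)\}$ and
$$\Sigma(s,t)=\{(p(s,t),q(s,t)):\ (p=q)\in\Sigma\},$$
where $s,t\in D$ and $\Sigma\Rightarrow u=v$ is a rule of $\V$. A countable subalgebra has countably many tasks.

We construct countable subalgebras $D_0\leq D_1\leq\cdots$ and conditions $(\theta_n,c_n,d_n)$ with $c_n,d_n\in D_n$. Let $D_0$ be generated by $a,b$, and start with $(\Delta,a,b)$. At step $n$, apply Lemma \ref{STEP} to the current condition and one task of $D_n$ to get $(\theta_{n+1},c_{n+1},d_{n+1})$. This condition forces $(c_n,d_n)$ and, unless the task is contained in $\theta_{n+1}$, a chosen member of the task. Membership in a generated congruence is witnessed by finitely many elements. So we can choose a countable $D_{n+1}\supseteq D_n\cup\{c_{n+1},d_{n+1}\}$ such that, for each of these one or two pairs $(s,t)$,
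$$(c_{n+1},d_{n+1})\in(\theta_{n+1}\cap D_{n+1}^2)\lor Cg(s,t)\quad\mbox{in }Con(D_{n+1}).\leqno(*)$$
By a diagonal enumeration, we arrange that every task of every $D_m$ is eventually treated.

Put $D=\bigcup D_n$, $\theta=\bigcup\theta_n$ and $\bar D=D/(\theta\cap D^2)$. A pair forced at some stage is forced at all later stages, so it is not in $\theta$. In particular $(a,b)\notin\theta$. The congruences $\gamma_n$ of $\bar D$ generated by the images of $(c_n,d_n)$ are different from $\Delta$, and by $(*)$ they form a decreasing chain.

Suppose that $s,t\in D$ have distinct images in $\bar D$. When the task $\{(s,t)\}$ was treated, $(s,t)$ was forced. By $(*)$ its image generates a congruence containing some $\gamma_n$. Hence $\bar D$ is FSI.

Suppose that the images of $s,t$ satisfy the premises of a rule $\Sigma\Rightarrow u=v$, that is, $\Sigma(s,t)\subseteq\theta$. No member of this task is ever forced, so $\Sigma(s,t)\subseteq\theta_n$ for some $n$. Since $A/\theta_n$ is injective, it satisfies the rule, and $(s,t)\in\theta_n$. Hence $\bar D$ satisfies all the rules.

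By Theorem \ref{AX}, $\bar D$ has an injective hull $S$ with $|S|\leq2^{\aleph_0}$, and $S$ is FSI by Lemma \ref{ESS}.2. The homomorphism $D\to\bar D\to S$ separates $a$ and $b$, and it extends to $A$.
\end{proof}

\section{Modularity and countability}

The bound $2^{\aleph_0}$ cannot be lowered. Indeed, the standard MV-algebra $\R$ is a simple injective MV-algebra, so it embeds in a product only if it embeds in a factor. We now show that both hypotheses of Theorem \ref{MAIN} are needed.

\begin{example}[modularity]
{\rm Let $\V$ consist of the bounded meet-semilattices with an additional constant $m$ and a binary operation $g$ such that $g(x,y)\land m=0$. The chain $A=\{0<m<1\}$, with $g=0$, is injective. Indeed, if $B\leq C$ and $f:B\to A$, then $h(c)=\max\{f(b):b\in B,\ b\leq c\}$ extends $f$ and preserves meets. It also preserves $g$, because $h(g(x,y))\land m=0$ implies $h(g(x,y))=0$ in $A$.

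Let $T$ be a nontrivial injective, and let $t\in T$ satisfy $t\land m=0$. Adjoin a set $X$ of more than $|T|$ new elements, each comparable only with $0$ and $1$. Put $g(x,y)=t$ for distinct $x,y\in X$, and let $g$ be $0$ on all other new pairs. A retraction onto $T$ identifies two distinct $x,y\in X$. It therefore identifies $g(x,y)$ with $g(x,x)$, and $t=0$.

Consequently $g=0$ in $T$, and $m\neq0$. If $m\neq1$, then the relations ``$x\land m=y\land m$'' and ``$x=y$ or $x,y\leq m$'' are congruences of $T$, different from $\Delta$, whose meet is $\Delta$. So every FSI injective satisfies $m=1$, and $A$ does not embed in a product of them.}
\end{example}

\begin{example}[countability]
{\rm Let $\V$ consist of the Boolean algebras with constants $c_{n,\alpha}$ and binary operations $g_\alpha$, for $n<\omega$ and $\alpha<\omega_1$, such that
$$c_{n,\alpha}\land c_{n,\beta}=0\quad(\alpha\neq\beta),\qquad g_\alpha(x,y)\land c_{n,\alpha}=0.$$
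This variety is congruence distributive. Let $A$ be the regular open algebra of the product of $\omega$ copies of the discrete space $\omega_1$, with $c_{n,\alpha}=\{f:f(n)=\alpha\}$ and $g_\alpha=0$. For each $\alpha$ we have $\bigvee_nc_{n,\alpha}=1$. Hence a Boolean homomorphism from a member of $\V$ into $A$ that preserves the constants also preserves every $g_\alpha$. Since complete Boolean algebras are injective as Boolean algebras, $A$ is injective in $\V$.

Let $T$ be a nontrivial injective, and suppose that $t\land c_{n,\alpha}=0$ for a fixed $\alpha$ and all $n$. Embed the Boolean reduct of $T$ in a Boolean algebra with more than $|T|$ new elements. Put $g_\alpha(x,y)=t$ for distinct new $x,y$, and let all other new values of the $g_\beta$ be $0$. As before, a retraction gives $t=0$. So all the $g_\alpha$ vanish on $T$.

If $T$ were FSI, it would therefore have two elements. For each $n$ at most one $c_{n,\alpha}$ would be $1$. Some $\alpha$ would then have $c_{n,\alpha}=0$ for all $n$, and $t=1$ would give a contradiction. Thus $\V$ has a nontrivial injective but no FSI injective.}
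\end{example}

\section{Injectives in varieties of residuated lattices}

As in \cite{F}, a {\bf residuated lattice} is a bounded lattice with a commutative monoid operation $\odot$, whose unit is the top element $1$, and a residual $\to$. A {\bf hoop} is a commutative monoid with an operation $\to$ satisfying
$$x\to x=1,\qquad (x\odot y)\to z=x\to(y\to z),\qquad x\odot(x\to y)=y\odot(y\to x).$$
It is a residuated meet-semilattice, with $x\land y=x\odot(x\to y)$. A {\bf bounded hoop} has a constant $0$ for its least element. We put $\neg x=x\to0$ and call $x$ {\bf dense} iff $\neg x=0$.

Both varieties are congruence distributive and have CEP. Their congruences correspond to filters, that is, nonempty increasing sets closed under $\odot$ (see \cite{F,BF}). We write $[e)$ for $\{x:x\geq e\}$. Each nontrivial member contains the two-element algebra $\two$, and it is simple iff every $x<1$ is nilpotent. The essential extensions of $\two$ are exactly the simple algebras. A simple algebra is {\bf maximum simple} in $\V$ iff every simple member of $\V$ embeds in it.

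\begin{theo}\label{RL}
Let $\V$ be a nontrivial variety of residuated lattices or of bounded hoops.
\begin{enumerate}
\item If $\V$ has a nontrivial injective, then $\two$ has an injective hull $I$, and $I$ is maximum simple.
\item The injectives of $\V$ are exactly the retracts of the powers of a single algebra $W$. One can take for $W$ a product of at most $2^{\aleph_0}$ FSI injectives, each of cardinality at most $2^{\aleph_0}$.
\end{enumerate}
\end{theo}

\begin{proof}
1) This is Lemma \ref{ESS}.4 with $B=\two$. 2) Let $W$ be the product of one copy of each FSI injective that is the hull of a countable algebra. Let $A$ be injective and $a\neq b$ in $A$. By Theorem \ref{MAIN}, a homomorphism from $A$ to some factor of $W$ separates $a$ and $b$. Since $\two\leq A$, there are also homomorphisms from $A$ to all the other factors. So $A$ embeds in a power of $W$, and is a retract of it.
\end{proof}

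Part 1 is the form of \cite[Theorem 2.3]{F} that we shall need. The factors in part 2 are recognized by Lemma \ref{BAER}, which for an FSI algebra involves only FSI extensions. The next lemma is a variant of \cite[Theorem 3.3]{F}, with the same proof.

\begin{lem}\label{INF}
Let $A$ be an injective in such a variety, and let $X\subseteq A$ be nonempty and closed under $\odot$. Then $X$ has an infimum $e$, and $e$ is idempotent. Every equation or inequality in one variable, with parameters in $A$, that holds throughout $X$ also holds at $e$.
\end{lem}

\begin{proof}
Take an ultrafilter $\mathcal U$ on $X$ containing the sets $\{x\in X:x\leq a\}$ for $a\in X$. Let $e$ be the image of the class of the inclusion $X\to A$ under a retraction $A^X/\mathcal U\to A$. Then $e$ is a lower bound of $X$, and the last assertion holds. Applied to $b\leq x$, for a lower bound $b$, it shows that $e=\bigwedge X$. Applied to $e\leq x^2$, it shows that $e=e^2$.
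\end{proof}

We shall use the following facts from \cite{CDM} and \cite[Proposition 14.4]{F}. The simple bounded hoops are the simple MV-algebras, and each of them has exactly one embedding in $\R$. The finite ones are the $n$-element chains $\Lu_n$, $n\geq2$. An infinite subalgebra of $\R$ is dense in $[0,1]$ and generates the variety of MV-algebras.

\section{Injectives in varieties of MTL-algebras}

An {\bf MTL-algebra} is a residuated lattice satisfying $(x\to y)\lor(y\to x)=1$. The FSI MTL-algebras are the nontrivial chains.

\begin{theo}\label{MTL}
Let $\V$ be a nontrivial variety of MTL-algebras.
\begin{enumerate}
\item The injectives of $\V$ are the retracts of products of injective chains. In an injective chain every element has an idempotent power.
\item $\V$ has a nontrivial injective iff it contains a simple algebra $I$, either finite or equal to $\R$, in which every simple member of $\V$ has exactly one embedding.
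\end{enumerate}
\end{theo}

\begin{proof}
1) The first claim is Theorem \ref{MAIN}. Suppose that the powers of $a$ decrease strictly in an injective chain, and let $e$ be their infimum. Then $a^n\to e\leq a$ for all $n$, since otherwise $a^{n+1}\leq e\leq a^{n+2}$. Lemma \ref{INF} gives $1=e\to e\leq a$, which is absurd.

2) Suppose that such an $I$ exists. An essential extension of a subalgebra $B\leq I$ is simple, so it embeds in $I$. By uniqueness the embedding is the identity on $B$. Hence $I$ is injective by Lemma \ref{BAER}.

Conversely, let $I$ be the injective maximum simple algebra of Theorem \ref{RL}. It is a chain. If it has a coatom, then for some $n$ it satisfies $\forall x\,(x=1\mbox{ or }x^n=0)$. All its elementary extensions are then simple and embed in $I$, so $I$ is finite. If $f,g:T\to I$ are embeddings, then $gf^{-1}$ extends to an endomorphism of $I$. This is a one-to-one monotone self-map of a finite chain, so $f=g$.

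Suppose that $I$ has no coatom. We show that $y\odot(y\to x)=x$ whenever $x<y$. (This is an algebraic form of the known continuity of left-continuous Archimedean t-norms; compare \cite{Hor}.) Put $t=y\to x$, so that $t<1$, and assume that $w=y\odot t<x$. Put $u=x\to w<1$. If $s>t$, then $s\odot y>x$, and so
$$(s\to t)\odot x\leq(s\to t)\odot s\odot y\leq w.$$
Thus $s\to t\leq u$ for all $s>t$. Choose $v$ with $u<v<1$, and let $s=v\to t$. Since $s\geq t$ and $v\leq s\to t$, we must have $s=t$. Then $v^n\to t=t$ for all $n$. As $v$ is nilpotent, $t=1$, a contradiction.

So $I$ is a simple bounded hoop, and hence an infinite subalgebra of $\R$. Therefore $\R\in\V$, and $I=\R$ because $I$ is maximum simple. Embeddings in $\R$ are unique.
\end{proof}

\begin{coro}
If a variety of MTL-algebras contains an infinite simple algebra, and also a simple algebra that is not an MV-algebra, then its injectives are trivial. \hfill$\Box$
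\end{coro}

This includes the results of \cite{F} for MTL-, WNM- and IMTL-algebras.

\section{Subdirectly irreducible injectives do not suffice}

\begin{theo}\label{NOTSI}
There is a variety of MTL-algebras satisfying $x^4=x^5$ that has an infinite injective chain, but whose only subdirectly irreducible injective is $\two$.
\end{theo}

Such a chain is not a Boolean algebra, so it does not embed in a product of subdirectly irreducible injectives.

For $n\geq1$, let $k_n=4$ if $n$ is a square and $k_n=3$ otherwise. Let $K_n$ be the finite chain
$$b_n^{k_n}<b_n^{k_n-1}<c_n<b_n^{k_n-2}<\cdots<b_n^1=b_n,$$
and write $e_n=b_n^{k_n}$. Define weights by $w(b_n^i)=i$ and $w(c_n)=k_n-1$. Let $S$ be the chain
$$0<\cdots<z_3<z_2<z_1<K_1<K_2<K_3<\cdots<1.$$
Define a commutative product with unit $1$ and absorbing element $0$ as follows:
\begin{enumerate}
\item[(a)] If $x,y\in K_n$, then $x\odot y=b_n^{\min(k_n,\,w(x)+w(y))}$.
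\item[(b)] If $x\in K_n$, $y\in K_m$ and $m>n$, then $x\odot y=x$, except that $c_n\odot y=b_n^{k_n-1}$ for $y\in K_{n+1}$.
\item[(c)] $z_n\odot z_m=0$. If $y\in K_m$, then $z_n\odot y=z_n$ for $m>n$, and $z_n\odot y=0$ for $m\leq n$.
\end{enumerate}

\begin{lem}\label{CHAIN}
$S$ is an MTL-chain satisfying $x^4=x^5$. For $x\in K_n$ we have
$$\neg x=z_n,\qquad \neg z_n=b_n,\qquad b_n\to e_n=c_n,\qquad c_n\to b_n^{k_n-1}=b_{n+1}.$$
\end{lem}

\begin{proof}
Monotonicity follows by inspection of (a)--(c). For associativity, note that a product of members of two blocks $K_n,K_m$ lies in the lower block, and that multiplication by a member of a higher block preserves weight. Consider three factors other than $0$ and $1$.

If at least two are among the $z_n$, the product is $0$. If exactly one is, say $z_n$, the product is $z_n$ when both other factors lie above $K_n$, and is $0$ otherwise. If none is, let $K_n$ be the lowest block that occurs. When at least two factors lie in $K_n$, the product is the power of $b_n$ given by the truncated sum of their weights. When only one factor $x$ does, the product is $x$, unless $x=c_n$ and another factor lies in $K_{n+1}$, in which case it is $b_n^{k_n-1}$. None of these values depends on the bracketing.

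A nonempty subset of $S$ without a greatest element is cofinal in $\bigcup K_n$ and has supremum $1$. For $x<1$ we have $x\odot y=x$ for all $y$ in sufficiently high blocks. So $S$ is complete and $\odot$ preserves suprema, whence $\odot$ is residuated. The remaining assertions are read off from (a)--(c).
\end{proof}

Thus every element of $K_n\cup\{z_n\}$ generates the same subalgebra as $b_n$, and this subalgebra contains $b_m$ for all $m\geq n$. Hence each subalgebra other than $\two$ is infinite and is generated by some $b_n$. Every proper quotient of $S$ is finite, since modulo $[e_n)$ we have $K_m\equiv1$ and $z_m\equiv0$ for $m\geq n$.

\medskip
\noindent{\em Proof of Theorem \ref{NOTSI}:\/}\hspace*{4mm}
Let $\V$ be generated by $S$. By J\'onsson's lemma \cite{Jon}, every FSI member of $\V$ is a homomorphic image of a subalgebra of an ultrapower $S^*$ of $S$. By CEP it embeds in $S^*/F$ for some proper filter $F$.

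The algebra $S^*$ is described by the same formulas as $S$, with indices $N$ ranging over the corresponding ultrapower of the positive integers. Let $P$ be the filter consisting of $1$ and all the blocks, and let $T$ be the filter consisting of $1$ and the nonstandard blocks. Then $P$ contains every proper filter, and $S^*/P=\two$. Modulo $T$, each nonstandard $z_N$ is congruent to $0$, so the natural map $S\to S^*/T$ is an isomorphism.

\smallskip
{\it $S$ is injective.} We apply Lemma \ref{BAER}. Let $C$ be an essential extension of $B\leq S$. It is FSI, so there is an embedding $j:C\to S^*/F$. If $B=\two$, compose $j$ with the map onto $S^*/P$.

Otherwise $B$ is generated by some $b_n$. Since $B$ is infinite, $F$ does not properly contain $T$. The filters form a chain, so $F\subseteq T$. It suffices to prove that $j(b_n)=b_n/F$, for then $C\to S^*/F\to S^*/T\cong S$ is the identity on $B$.

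We have $b_n=\neg\neg b_n$, $b_n^2\neq0$ and $b_n\neq1$. Hence $j(b_n)=b_N/F$ for some $N$ with $b_N\notin F$. All members of $F$ lie above $K_N$, so multiplication by them fixes the powers of $b_N$. Distinct powers of $b_N$ therefore remain distinct modulo $F$, and $k_N=k_n$. Lemma \ref{CHAIN} now gives $j(b_{n+1})=b_{N+1}/F$. By induction, $k_{N+i}=k_{n+i}$ for all standard $i\geq0$.

Choose $m$ with $m^2\geq n$. Then $N+m^2-n$ and $N+(m+1)^2-n$ are consecutive squares that differ by $2m+1$. So the first is $m^2$, and $N=n$.

\smallskip
{\it $\two$ is the only subdirectly irreducible injective.} Every nontrivial chain in $\V$ maps onto $\two$. So $\two$ is the only simple member of $\V$, and it is injective by Theorem \ref{MTL}. Suppose that $E\leq S^*/F$ is another subdirectly irreducible injective. Since $x^4=x^5$, its least nontrivial filter is $[e)$ for an idempotent $e$, and $0<e<1$ because $E$ is not simple. Thus $e=e_N/F$ for some $N$ with $K_N\cap F=\emptyset$.

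By Lemma \ref{CHAIN}, $b_{N+1}/F\in E$. No power of this element lies below $e$, because multiplication by members of $F$ maps $K_{N+1}$ into itself. So $b_{N+1}\in F$, and $F=[e_{N+1})$. In particular $c_N\equiv b_N^{k-1}$, where $k=k_N$.

The classes of $0$, $z=z_N$, the powers of $b=b_N$, and $1$ now form a subalgebra $G_k$ of $E$. Its tables depend only on $k$:
$$b^i\odot b^l=b^{\min(k,i+l)},\qquad z\odot x=0\ \ (x<1),$$
$$b^i\to b^l=b^{l-i}\ \ (i<l\leq k),\qquad b^i\to z=\neg(b^i)=z,\qquad \neg z=b.$$
For any ultrapower $S^*$ and any index $M$ with $k_M=k$, the algebra $S^*/[e_{M+1})$ contains a copy of $G_k$. It is an essential extension of this copy, since each $x<1$ in it satisfies $x^4\leq e_M$. The elements $e_L$ with $L\leq M$ are distinct in it. Since $k_n=k$ for infinitely many $n$, compactness provides such extensions of arbitrarily large cardinality. By Lemma \ref{ESS}.4 they all embed in $E$, a contradiction. \hfill$\Box$

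\section{Injectives in varieties of bounded hoops and BL-algebras}

The {\bf ordinal sum} $F\oplus J$ of two hoops is their union with the units identified, where
$$x\odot y=x,\qquad y\to x=x,\qquad x\to y=1\qquad(x\in F\setminus\{1\},\ y\in J).$$
We write $H_3=\two\oplus\two=\{0<e<1\}$. By the facts recalled in \S5, a maximum simple algebra in a variety of bounded hoops is some $\Lu_m$ or $\R$. It is injective, by Lemma \ref{BAER} and the uniqueness of embeddings.

\begin{definition}
{\rm Let $\V$ be a variety of bounded hoops with a maximum simple algebra $I$. Let $k\in\{1,2\}$, and let $J$ be some $\Lu_n$ or $\R$. The pair $(k,J)$ is {\it admissible} iff $I$ is finite and
\begin{enumerate}
\item[(a)] $I^k\oplus J\in\V$;
\item[(b)] every simple bounded hoop $T$ with $\two\oplus T\in\V$ embeds in $J$;
\item[(c)] every nontrivial bounded hoop $F$ with $F\oplus\two\in\V$ embeds in $I^k$.
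\end{enumerate}}
\end{definition}

Two admissible pairs would give mutual embeddings, so there is at most one.

\begin{theo}\label{HOOP}
Let $\V$ be a nontrivial variety of bounded hoops. If $\V$ has no maximum simple algebra, its injectives are trivial. Otherwise, let $I$ be its maximum simple algebra. Then the injectives are exactly the retracts of the powers of $I^k\oplus J$ if there is an admissible pair $(k,J)$, and of the powers of $I$ if there is none.
\end{theo}

We need two lemmas. The first refines the test algebra argument of \cite[Theorem 4.11]{F}.

\begin{lem}\label{DENSE}
A nontrivial injective $A$ has a least dense element $\epsilon$, which is idempotent. Let $K=[\epsilon)$, regarded as a bounded hoop with least element $\epsilon$. Then $1$ is the only $x\in K$ with $x\to\epsilon=\epsilon$, and both $K$ and $A/K$ are semisimple MV-algebras (possibly trivial in the case of $K$).
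\end{lem}

\begin{proof}
We recall two known facts about bounded hoops. First, $d=\neg\neg x\to x$ is always dense. Indeed, $\neg x\leq d$ gives $\neg d\leq\neg\neg x$, so
$$\neg d=\neg\neg x\odot\neg(\neg\neg x\odot d)=\neg\neg x\odot\neg x=0.$$
Second, if $\neg\neg x=x$ holds identically, then $(x\to y)\to y=\neg(\neg x\land\neg y)$ is symmetric in $x,y$, so the hoop is an MV-algebra.

The dense elements are closed under $\odot$, so $\epsilon$ exists and is idempotent by Lemma \ref{INF}. By the two facts, $A/K$ is an MV-algebra. The set $\{x\in K:x\to\epsilon=\epsilon\}$ is also closed under $\odot$, so it has a least element $\epsilon'$, which is idempotent.

Suppose that $\epsilon'<1$. The isomorphism $\{0,\epsilon',1\}\to\{0,\epsilon,1\}$ extends to an endomorphism $h$ of $A$. Since $h(\epsilon)$ is dense and $h(\epsilon)\leq h(\epsilon')=\epsilon$, we have $h(\epsilon)=\epsilon$. Then $\epsilon=h(\epsilon'\to\epsilon)=\epsilon\to\epsilon=1$, a contradiction. So $\epsilon'=1$, and by the two facts $K$ is an MV-algebra.

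In an MV-algebra, an element $a$ of the radical satisfies $\neg a\leq a^n$ for all $n$, and idempotents are complemented \cite{CDM}. If an idempotent $f$ satisfies $\neg a\leq f\leq a$, then $1=f\lor\neg f\leq a$. For $a\in A$, let $f=\bigwedge a^n$, which is idempotent by Lemma \ref{INF}. If $a$ is in the radical of $K$, then $f\in K$ and $a\to\epsilon\leq f\leq a$, so $a=1$. If $a/K$ is in the radical of $A/K$, then $\epsilon\odot\neg a\leq a^n$ for all $n$. Hence $\epsilon\odot\neg a\leq f\leq a$, and $a/K=1$.
\end{proof}

\begin{lem}\label{HULL}
$H_3$ belongs to $\V$ and has an injective hull iff $\V$ has a maximum simple algebra $I$ and an admissible pair $(k,J)$. In that case the hull is $I^k\oplus J$.
\end{lem}

\begin{proof}
An extension $C$ of $H_3$ is essential iff $[e)$ is its least nontrivial filter. By \cite[\S2]{BF}, a subdirectly irreducible hoop is an ordinal sum $C_0\oplus C_1$, where $C_1$ is a linearly ordered Wajsberg hoop containing the least nontrivial filter. In such a $C_1$, an idempotent other than $1$ is the least element. So the essential extensions of $H_3$ are exactly the members of $\V$ of the form $C_0\oplus C_1$, where $C_0$ is nontrivial and bounded, and $C_1$ is simple with least element $e$.

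Suppose that $E=F\oplus J$ is the hull of $H_3$. Then $I$ exists by Theorem \ref{RL}. The subalgebra $F$ is a retract of $E$, so it is injective. The least dense element $\epsilon$ of $E$ is $e$: otherwise $\epsilon<e$ and $e\to\epsilon=\epsilon$, contrary to Lemma \ref{DENSE}. So $F\cong E/[e)$ is an MV-algebra.

For each ultrapower $F^*$, the algebra $F^*\oplus\two$ lies in $\V$ and is an essential extension of $H_3$. It embeds in $E$, so $F$ is finite. Thus $F$ is a finite product of simple algebras. These are injective by Lemma \ref{FACTOR}, so each is isomorphic to $I$. Hence $I$ is finite and $F=I^k$ for some $k\geq1$.

Suppose that $k\geq3$, and let $p$ be an atom of the Boolean algebra of idempotents of $F$. The automorphism of the subalgebra $\{0,p,\neg p,e,1\}$ that exchanges $p$ and $\neg p$ extends to an endomorphism of $E$. This endomorphism fixes $e$, so it is one-to-one, and it restricts to an automorphism of the finite algebra $F$. But $\neg p$ is not an atom of that Boolean algebra. Hence $k\leq2$.

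If $J$ is infinite, some ultrapower of $J$ maps onto $\R$ by taking standard parts. Then $F\oplus\R\in\V$ is an essential extension of $E$, and $J=\R$. Finally, $\two\oplus T$ and $F'\oplus\two$ embed in $E$ over $H_3$ whenever they are as in (b) and (c). This proves (b) and (c).

Conversely, let $(k,J)$ be admissible and $W=I^k\oplus J$. We verify the criterion of Lemma \ref{BAER} for $B\leq W$. If $B\leq I^k$, it holds because $I^k$ is injective. Otherwise $e\in B$ and $B=B_0\oplus B_1$. An essential extension of $B$ is then an essential extension of $H_3$, so it has the form $C_0\oplus C_1$ with $B_i\leq C_i$. By (b) and (c) there are embeddings $q:C_0\to I^k$ and $q':C_1\to J$. By uniqueness, $q'$ is the identity on $B_1$.

A homomorphism $B_0\to I$ is determined by its kernel, which is a maximal filter. If finitely many maximal filters meet in $\{1\}$, then by distributivity there are no others. So the components of any embedding $B_0\to I^k$ are exactly the homomorphisms $B_0\to I$. Since $k\leq2$, we can permute coordinates to make $q$ the identity on $B_0$. Then $q\oplus q'$ is the required extension. Thus $W$ is injective, and it is the hull of $H_3$.
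\end{proof}

\noindent{\em Proof of Theorem \ref{HOOP}:\/}\hspace*{4mm}
The first claim is Theorem \ref{RL}.1. Suppose that $I$ exists. Let $A$ be a nontrivial injective, with $\epsilon$ and $K$ as in Lemma \ref{DENSE}, and let $a<1$ in $A$.

If $a\notin K$, the semisimplicity of $A/K$ gives a homomorphism $A\to I$ that does not send $a$ to $1$. If $a\in K$, then $\epsilon<1$ and $H_3$ embeds in $A$. By Lemmas \ref{ESS}.4 and \ref{HULL} there is an admissible pair, and $W=I^k\oplus J$ is the hull of $H_3$. The semisimple algebra $K$ has a simple quotient $T$ in which $a\neq1$. The subalgebra $\{0\}\cup K=\two\oplus K$ of $A$ maps onto $\two\oplus T$, which embeds in $W$. This map extends to a homomorphism $A\to W$ that does not send $a$ to $1$.

So if there is no admissible pair, $A$ embeds in a power of $I$. If there is one, $A$ embeds in a power of $W$, since $I\leq W$. In both cases $A$ is a retract of that power. The converse holds because $I$ and $W$ are injective. \hfill$\Box$

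\medskip
BL-algebras are term equivalent to the bounded hoops that are subdirect products of chains \cite{AFM}. The subdirectly irreducible algebra $I^2\oplus J$ is not a chain, so we obtain:

\begin{coro}
Theorem \ref{HOOP} holds for every nontrivial variety of BL-algebras, and an admissible pair then has $k=1$. \hfill$\Box$
\end{coro}

\begin{rema}
{\rm For the varieties of all bounded hoops, BL-algebras and MV-algebras, $I=\R$ is infinite. For product algebras (a) fails, and for linear Heyting algebras (c) fails. We thus recover the corresponding entries of \cite[Table 1]{F}. We have not used \cite[Proposition 11.5]{F}, which asserts that the radical of a BL-algebra consists of its dense elements. That assertion fails in Chang's MV-algebra.}
\end{rema}

\begin{table}[h]
\begin{center}{\small
\begin{tabular}{|p{4.2cm}|p{7.4cm}|}\hline
Variety & Injectives\\ \hline\hline
Any congruence modular variety of countable type & Retracts of products of FSI injectives of cardinality at most $2^{\aleph_0}$\\ \hline
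Any variety of residuated lattices & Retracts of powers of one product of such injectives\\ \hline
Any variety of MTL-algebras & Retracts of products of injective chains; a simple injective is finite or $\R$\\ \hline
Any variety of bounded hoops & Trivial, or retracts of powers of one of $J$, $\Lu_m\oplus J$, $\Lu_m^2\oplus J$\\ \hline
Any variety of BL-algebras & Trivial, or retracts of powers of one of $J$, $\Lu_m\oplus J$\\ \hline
\end{tabular}}
\caption{Summary of the descriptions. Here $J$ is some $\Lu_n$ or $\R$.}
\end{center}
\end{table}

\end{document}
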